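\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{oss}[lem]{Remark}

\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mP}{\mathbb P}
\newcommand{\gog}{\mathfrak g}
\newcommand{\goh}{\mathfrak h}
\newcommand{\gob}{\mathfrak b}
\newcommand{\gop}{\mathfrak p}
\newcommand{\goL}{\mathfrak L}
\newcommand{\calV}{\mathcal V}
\newcommand{\grl}{\lambda}
\newcommand{\gro}{\omega}
\newcommand{\gra}{\alpha}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

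\title{Torelli theorems for quiver varieties and Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study to what extent the Weyl group accounts for all isomorphisms between
quiver varieties. The isomorphisms are not required to respect a grading, a
filtration or a metric. For every graph without loops, a smooth quiver variety
determines its symplectic period up to a finite group. We give the exact
classification for large framings, for weight zero in finite type (up to a
diagram automorphism in type $D_{2k}$), and for all Slodowy slices of type
$ADE$. For a large class of dimension vectors we show that the underlying
algebraic variety already determines a general parameter up to scaling and
finitely many choices. For Slodowy slices of type $A$ we classify the
underlying smooth varieties, with one Jordan type excepted.
\end{abstract}

\maketitle

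Nakajima's quiver varieties \cite{Na1,Na2} come in families $M_{m,\grl}(d,v)$,
and many members of these families are isomorphic. Extending constructions of
Nakajima \cite{Na1} and Lusztig \cite{Lu}, Maffei \cite{Ma} attached to each
element $\sigma$ of the Weyl group $W$ an isomorphism between $M_{m,\grl}(d,v)$
and $M_{\sigma m,\sigma\grl}(d,\sigma(v-d)+d)$; see also \cite{CBH,Na3}.
Symmetries of the graph, transposition and rescaling give some more. Here we
ask the converse question: if two quiver varieties are isomorphic, must their
data be related in one of these ways?

The answer is known when the isomorphism is controlled at infinity. Kronheimer
\cite{Kr} proved a Torelli theorem for isometries of ALE spaces, and Namikawa's
theory \cite{Nam} classifies filtered Poisson deformations \cite{Lo}. A general
isomorphism of affine varieties respects neither a metric nor a filtration.
The results we know without such control concern surfaces: Daigle \cite{Da}
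classified the surfaces $xy=p(z)$, and Castellan \cite{Ca} studied Poisson
isomorphisms of deformed Kleinian singularities of types $A$ and $D$.

We use two invariants: the cohomology class of the symplectic form $\gro$, and
that of its top power. Up to a scalar the second one depends only on the
algebraic variety. The idea of telling affine varieties apart by the class of
a volume form is taken from Dubouloz and Finston \cite{DF}. To use these
invariants one has to control the automorphisms of the cohomology ring, which
for flag manifolds was done by Papadima \cite{Pa}.

Section 1 collects the facts we need on quiver varieties and Slodowy slices.

In Section 2 we prove that the automorphisms of the cohomology ring preserving
the integral structure and the intersection form act on $H^2$ through a finite
group $\Gamma$. Hence, for every graph and every $(d,v)$, symplectically
isomorphic smooth members of a family have periods in one $\Gamma$-orbit
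(Theorem \ref{teo:finite}).

In Section 3 we obtain exact answers in two opposite ranges. For arbitrary
graphs and large $d$, the symplectic variety determines the graph, $d$, $v$
and $\pm\grl$ (Theorem \ref{teo:large}). For Dynkin graphs and $d=v$, the case
in which $W$ acts on the cohomology \cite[\S4]{Ma}, two of the Poisson
varieties $M_{0,\grl}$, singular or not, are isomorphic exactly when their
parameters are conjugate under $\pm W$, with a caveat in type $D_{2k}$. The
same argument classifies the fibres of all Slodowy slices of type $ADE$
(Theorem \ref{teo:zero}).

In Section 4 we forget the symplectic form. We read the volumes of the
components of the Lagrangian quiver variety from branching rules, and deduce a
generic Torelli theorem, up to finite ambiguity, for the underlying varieties
(Theorem \ref{teo:abstract}).

In Section 5 we remove this ambiguity for Slodowy slices of type $A$ (Theorem
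\ref{teo:A}). Here the question has a negative answer for rectangular Jordan
types: the spectrum matters only up to a projective transformation.

We do not obtain a complete classification of quiver varieties. Between the two
ranges of Section 3 we prove that $\Gamma$ is finite but do not compute it, and
we do not know whether the finite ambiguity in Section 4 can be removed.


\section{Notations and definitions}

All varieties are complex and carry their reduced structure.

\subsection{Quiver varieties}
We use the notation of \cite{Ma}. We fix a connected graph without loops, with
vertex set $I=\{1,\dots,r\}$, adjacency matrix $(a_{ij})$ and Cartan matrix
$(c_{ij})$. We write $d=\sum d_i\gro_i$ and $v=\sum v_i\gra_i$, and identify
$\mZ^I$ with the lattice $P$ spanned by the fundamental weights. A point of
$S(d,v)$ is a triple $(B,\gamma,\delta)$, where $B$ consists of maps between
the spaces $V_i$ along the arrows of the doubled graph,
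$\gamma_i:D_i\to V_i$ and $\delta_i:V_i\to D_i$. The maps leaving and entering
$V_i$ are collected, with the usual signs, in
$$
V_i\overset{a_i}{\lra}T_i\overset{b_i}{\lra}V_i,\qquad
T_i=D_i\oplus\bigoplus_jV_j^{\oplus a_{ij}} .
$$
The variety $M_{m,\grl}(d,v)$ is the quotient of $\{b_ia_i=\grl_i\}$ by
$\prod GL(V_i)$ with respect to the character $\prod\det^{m_i}$.

We call $(m,\grl)$ \emph{generic} if there is no integer vector $u\neq0$ with
$0\le u_i\le v_i$ and $u\cdot m=u\cdot\grl=0$. We call $\grl$ generic if
$(0,\grl)$ is. For generic $(m,\grl)$ the variety, which we always assume
nonempty, is smooth and symplectic of dimension $2n$, where
\begin{equation}\label{eq:dim}
2n=(d,d)-(d-v,d-v).
\end{equation}
It carries tautological bundles $\calV_i$, and we set
$\kappa(\grl)=\sum\grl_ic_1(\calV_i)$. For $m_+=(1,\dots,1)$ a point is
semistable when $V$ is generated by the image of $\gamma$, so on
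$M_{m_+,\grl}$ the bundles $\calV_i$ are globally generated.

Multiplying all maps by $t$ gives an isomorphism of varieties
$M_{0,\grl}\simeq M_{0,t^2\grl}$. Replacing every map by $\sqrt{-1}$ times the
transpose of the opposite map gives a Poisson isomorphism
\begin{equation}\label{eq:transp}
M_{0,\grl}(d,v)\simeq M_{0,-\grl}(d,v).
\end{equation}
The Weyl group isomorphisms are symplectic as well \cite{Na3}.

\subsection{Slodowy slices}
Let $\gog$ be simple of type $ADE$, with root system $\Phi$ and Cartan
subalgebra $\goh\simeq P\otimes\mC$. Let $e$ be a nonregular nilpotent element
and $S$ its Slodowy slice. For $\grl\in\goh$ let $S_\grl$ be the fibre of
$S\to\goh/W$ over the class of $\grl$. It is a normal Poisson variety
\cite{Pr}. The pairs $(x,\gob)$, with $\gob$ a Borel subalgebra and
$x\in S\cap\gob$ mapping to $\grl$, form a symplectic resolution
$\widetilde S_\grl\to S_\grl$, which is an isomorphism for regular $\grl$. Let
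$2n$ be its dimension. The line bundles of the flag variety define
$\kappa:P\to H^2(\widetilde S_\grl)$; we normalize it so that dominant weights
give globally generated bundles.

\subsection{Cohomology and periods}\label{ssec:facts}
By a \emph{family} we mean either the varieties $M_{m,\grl}(d,v)$, with $(d,v)$
fixed and $(m,\grl)$ generic, or the varieties $\widetilde S_\grl$ with $e$
fixed. We call $\grl$ the \emph{parameter} of a member, and we assume $n>0$. We
use four known facts.

\smallskip
\noindent(F1) \emph{The members are connected and diffeomorphic. Their real
cohomology rings are identified with one ring $H$, compatibly with integral
classes, intersection forms and tautological classes. Moreover $H^1=0$, and
$H^2$ is spanned by $\kappa(P)$.}

For quiver varieties see \cite{Na1,Ba,CB1} and the theorem of McGerty and
Nevins \cite{MN} that $H$ is generated by the Chern classes of the $\calV_i$.
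For slices see \cite{Sl,Ka,LNSS}.

\smallskip
\noindent(F2) \emph{On a member with parameter $\grl$ we have
$[\gro]=c\,\kappa(\grl)$, with a universal constant $c\ne0$.}

This is the Duistermaat--Heckman formula. For a quiver variety, if $\vartheta$
is an invariant primitive of the symplectic form of $S(d,v)$ and $(A_i)$ is a
connection form on the principal bundle over $M_{m,\grl}$, then, up to a sign
convention, $\vartheta-\sum\grl_i\Tr A_i$ descends to $M_{m,\grl}$, and one
takes its differential. For a slice, $\gro$ is restricted from the
$\grl$-twisted cotangent bundle of the flag variety.

\smallskip
\noindent(F3) \emph{There is a finite set $U$ of nonzero integral linear forms
on $P$ with the following property. For each chamber $K\subset P\otimes\mR$ cut
out by $U$ there are a projective variety $\goL_K$ of pure dimension $n$ and an
isomorphism $H\simeq H^*(\goL_K,\mR)$ under which each $\kappa(m)$, $m\in P$,
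is the class of a line bundle, ample if $m\in K$.}

For quiver varieties $\goL_K$ is the fibre of $M_{m,0}\to M_{0,0}$ over the
origin, $m\in K$ \cite[\S5]{Na1}. For slices it is the Springer fibre, and the
isomorphisms attached to the various Weyl chambers differ by the action of $W$
on $H$ \cite{Sl}.

\smallskip
\noindent(F4) \emph{The intersection form on $H_{2n}$ is definite.}

Indeed $H_{2n}$ is spanned by the components of a fibre of a symplectic
resolution. Such a map is semismall \cite{Ka}, and the Hodge--Riemann relations
of \cite{dCM} apply; see also \cite[\S10]{Na2}.

\smallskip
We write $\|\cdot\|$ for the resulting Euclidean norm on $H^{2n}$, and
$\Lambda\subset H^2$ for the lattice of integral classes.


\section{A finiteness theorem}

\begin{dfn}
Let $\Gamma\subset GL(\Lambda)$ be the group of the automorphisms of $\Lambda$
which extend to a graded ring automorphism of $H$ preserving $\|\cdot\|$.
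\end{dfn}

The function $x\mapsto\|x^n\|$ on $H^2$ is $\Gamma$-invariant. It need not be
proper: for the cotangent bundle of a flag manifold it vanishes on all root
hyperplanes. It is however proper on the lattice points off the walls.

\begin{lem}\label{lem:proper}
For every $R$ there are only finitely many classes $\kappa(m)$ such that
$m\in P$, $u(m)\neq0$ for all $u\in U$, and $\|\kappa(m)^n\|\le R$.
\end{lem}

\begin{proof}
We may assume that $m$ lies in a fixed chamber $K$. Write $\int$ for the sum of
the integrals over the components of $\goL_K$. Choose $h\in K$ with
$|u(h)|\le1$ for all $u\in U$. Since $u(m)$ is a nonzero integer with the sign
of $u(h)$, we have $m-h\in\overline K$. Thus $\kappa(m)-\kappa(h)$ is nef, and
$$
\ell(\kappa(m)):=\int\kappa(m)\kappa(h)^{n-1}\le\int\kappa(m)^n\le CR
$$
for a constant $C$ depending only on $K$. It is therefore enough to show that
the linear form $\ell$ is positive on the nonzero elements of the closed
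polyhedral cone $\kappa(\overline K)$.

It suffices to check this on integral generators $x$ of the cone. If
$\ell(x)=0$, the nef class $x$ has degree zero, with respect to an ample class,
on every component of $\goL_K$. So it is numerically trivial. A numerically
trivial line bundle on a projective scheme has a power algebraically equivalent
to zero \cite{Kl}. Hence $x=0$ in $H^2$.
\end{proof}

\begin{teo}\label{teo:finite}
For every family the group $\Gamma$ is finite. Let $Y,Y'$ be members with
parameters $\grl,\grl'$.
\begin{enumerate}
\item If $Y$ and $Y'$ are isomorphic as symplectic varieties, or just as
holomorphic symplectic manifolds, then
$\kappa(\grl')\in\Gamma\,\kappa(\grl)$.
\item If $Y$ and $Y'$ are isomorphic as algebraic varieties, then
$(g\kappa(\grl'))^n=t\,\kappa(\grl)^n$ for some $g\in\Gamma$ and $t\in\mC^*$.
\end{enumerate}
\end{teo}

\begin{proof}
Choose $m^1,\dots,m^r\in P$ which span $P\otimes\mQ$ and lie on no wall. Choose
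an integer $N$ larger than all $|u(m^k)|$, $u\in U$. By (F1) the subgroup
$N\kappa(P)$ has finite index in $\Lambda$, so it contains $N'\Lambda$ for some
$N'>0$. Let $\Gamma'$ be the kernel of the action of $\Gamma$ on
$\Lambda/N'\Lambda$. For $g\in\Gamma'$ we have $g\kappa(m^k)=\kappa(m^k+Np)$
with $p\in P$. The point $m^k+Np$ lies on no wall, because $u(m^k)$ is not
divisible by $N$. By Lemma \ref{lem:proper} the $\Gamma'$-orbit of each
$\kappa(m^k)$ is finite. These classes span $H^2$, so $\Gamma'$ is finite, and
so is $\Gamma$.

A biholomorphic map $\varphi:Y\to Y'$ preserves the orientations, hence the
intersection forms, and induces an element $g\in\Gamma$. If
$\varphi^*\gro'=\gro$, then $g\kappa(\grl')=\kappa(\grl)$ by (F2). If $\varphi$
is any algebraic isomorphism, then $\varphi^*(\gro')^n=f\gro^n$ with $f$ an
invertible regular function. If $f$ were not constant it would have a zero or a
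pole on a smooth compactification of $Y$, and $df/f$ would have a nonzero
period. As $H^1=0$, the function $f$ is constant, and (2) follows from (F2).
\end{proof}


\section{Symplectic isomorphisms}

\subsection{Large framings}
Here we compare varieties attached to different graphs. Put $|v|=\sum v_i$.

\begin{dfn}
We say that $(d,v)$ has \emph{large framing} if, for all $i,j,k$,
$$
v_i>0,\qquad d_i-v_i\ge2|v|(|v|+1),\qquad d_i>a_{jk}.
$$
\end{dfn}

\begin{prp}\label{prp:large}
Let $(d,v)$ and $(d',v')$ have large framing, on graphs with vertex sets $I$
and $I'$. Let $\varphi:Y\to Y'$ be a diffeomorphism between members of the two
families. Then there are an isomorphism of graphs $\pi:I\to I'$ carrying
$(d,v)$ to $(d',v')$ and a sign $\varepsilon$ such that
$\varphi^*c_1(\calV'_{\pi i})=\varepsilon\,c_1(\calV_i)$ for all $i$.
\end{prp}

\begin{proof}
Let $x_1,\dots,x_{|v|}$ be formal Chern roots of the bundles $\calV_i$, and let
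$i(a)$ be the vertex to which $x_a$ belongs. Let $A$ be the ring of polynomials
symmetric in the roots of each vertex. It is a polynomial ring on $|v|$
generators of cohomological degree at most $2|v|$. The map $A\to H$ is onto by
\cite{MN}. The locus $B=0$, $\delta=0$ of $M_{m_+,0}$ is the product of the
Grassmannians of $v_i$-dimensional quotients of $D_i$. Hence $A\to H$ is
injective in degrees at most $2\min(d_i-v_i)$, and in particular in degrees at
most $4s$, where $s=|v|(|v|+1)$.

It follows that the minimal number of generators of $H$ is $|v|$. So
$|v|=|v'|$, and $\varphi^*$ lifts to an isomorphism $A'\simeq A$. We use it to
regard all the $x_a$ and $x'_a$ as elements of one algebraic closure of the
fraction field of $A$.

In $K$-theory the tangent bundle of $Y$ is
$\sum_id_i(\calV_i+\calV_i^*)-\sum_{i,j}c_{ij}\,\calV_i\otimes\calV_j^*$. Up
to a universal factor, the component of degree $4k>0$ of its Chern character is
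\begin{equation}\label{eq:pk}
p_k=\sum_ad_{i(a)}\,x_a^{2k}-\sum_{a<b}c_{i(a)i(b)}\,(x_a-x_b)^{2k}.
\end{equation}
These components are polynomials in the Pontryagin classes, so they are
preserved by $\varphi$. Hence $p_k=p_k'$ in $A$ for $1\le k\le s$.

The elements $x_a^2$ and $(x_a-x_b)^2$ are nonzero and distinct, and there are
$s/2$ of them. The same holds on the other side. By the Vandermonde
determinant, the elements occurring in \eqref{eq:pk} with nonzero coefficient
are the same on both sides, and have the same coefficients. On each side the
$|v|$ largest coefficients are the numbers $d_{i(a)}$. So after renumbering we
have $x'_a=\varepsilon_ax_a$, with $\varepsilon_a=\pm1$, and
$d'_{i'(a)}=d_{i(a)}$. The $x_a$ are algebraically independent, so a comparison
of the remaining terms gives $c'_{i'(a)i'(b)}=c_{i(a)i(b)}$ for all $a\ne b$,
and $\varepsilon_a=\varepsilon_b$ whenever this number is not zero. As the
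graph is connected, all the signs agree. Two Chern roots belong to the same
vertex exactly when $c_{i(a)i(b)}=2$. Therefore $i(a)\mapsto i'(a)$ is well
defined, and it is the required isomorphism.
\end{proof}

\begin{teo}\label{teo:large}
Let $(d,v)$ and $(d',v')$ have large framing, and let $\grl,\grl'$ be generic.
The symplectic varieties $M_{0,\grl}(d,v)$ and $M_{0,\grl'}(d',v')$ are
isomorphic if and only if an isomorphism of the graphs carries $(d,v,\grl)$ to
$(d',v',\grl')$ or to $(d',v',-\grl')$.
\end{teo}

\begin{proof}
The condition is sufficient by \eqref{eq:transp}. It is necessary by
Proposition \ref{prp:large} and (F2), since we have seen that $\kappa$ is
injective.
\end{proof}

So among the varieties obtained from these by the Weyl group isomorphisms, two
are symplectically isomorphic only if their data are related by the Weyl group,
an isomorphism of graphs and transposition.

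\subsection{Weight zero and Slodowy slices}
We now treat two cases together.
\begin{itemize}
\item[(Q)] The graph is a Dynkin diagram and $d=v\neq0$ as weights. We put
$X_\grl=M_{0,\grl}(d,v)$ and $Y_\grl=M_{m_+,\grl}(d,v)$.
\item[(S)] We put $X_\grl=S_\grl$ and $Y_\grl=\widetilde S_\grl$.
\end{itemize}
In both cases $\grl$ is arbitrary. In case (Q) the variety $X_\grl$ is
irreducible and normal \cite{CB2,CB3}. For $\grl=0$ there is a closed orbit
with trivial stabilizer \cite[\S10]{Na2}. The moment map is submersive there,
so such orbits exist for small $\grl$, and by rescaling for all $\grl$. Hence
$M_{m,\grl}\to X_\grl$ is a symplectic resolution for every generic
$(m,\grl)$. Passing to global functions, the Weyl group isomorphisms give
Poisson isomorphisms $X_\grl\simeq X_{\sigma\grl}$.

In both cases $W$ acts on $H$ through isomorphisms between members of the
family, and $\kappa$ is equivariant. In case (Q) the equivariance follows from
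the exact sequence $0\to V_i'\to T_i\to V_i\to0$ which defines the reflection
at $i$ in \cite{Ma}. Since $\kappa\ne0$ by (F3), and $W$ acts irreducibly on
$P\otimes\mR$, the map $\kappa$ is injective.

\begin{lem}\label{lem:lines}
If $\grl_i=0$, there is a prime divisor of $Y_\grl$ each point of which lies on
a complete curve on which $\kappa(\gro_j)$ has degree $\delta_{ij}$ for all
$j$.
\end{lem}

\begin{proof}
In case (Q) the map $b_i$ is onto and $\dim T_i=2v_i$. So
$a_i:\calV_i\to\ker b_i$ is a map between bundles of the same rank. Its
determinant is a section of a line bundle of class $-\kappa(\gra_i)\ne0$, and
therefore vanishes on some divisor. At a point of this divisor choose a
hyperplane $K'\subset\ker b_i$ containing the image of $a_i$, and let $K''$ be
the preimage under $b_i$ of a line in $\ker a_i$. For each $K$ in the pencil
$K'\subsetneq K\subsetneq K''$ replace $V_i$ by $T_i/K$, the map $b_i$ by the
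projection, and $a_i$ by the map induced by $a_ib_i$. The composition $a_ib_i$
does not change, $b_i$ remains onto, and $b_ia_i=0$. So the equations and the
stability condition are preserved. We obtain a line through the given point, on
which $\calV_i$ has degree one and the other $\calV_j$ are trivial.

In case (S) let $\gop\supset\gob$ be the minimal parabolic subalgebra of type
$i$. The image of $x$ in $\gop/\mathrm{rad}\,\gop\simeq\mathfrak{sl}_2$ lies in
the nilpotent line determined by $\gob$. It is a section of a line bundle of
class $\pm\kappa(\gra_i)\neq0$, so it vanishes on some divisor. At a point of
this divisor we can keep $x$ fixed and move $\gob$ inside $\gop$.
\end{proof}

\begin{cor}\label{cor:gamma}
We have $\Lambda=\kappa(P)$ and $W\subset\Gamma\subset\Aut(\Phi)$.
\end{cor}

\begin{proof}
For $\grl=0$ the lemma gives integral homology classes dual to the basis
$\kappa(\gro_j)$, so $\Lambda=\kappa(P)$. The finite group $\Gamma$ preserves a
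positive definite form. It contains $W$, so this form is a multiple of the
standard one. An isometry of $P$ preserves the dual lattice, which is the root
lattice, and hence its vectors of square length two, which are the roots.
\end{proof}

\begin{lem}\label{lem:lift}
Order $\mC$ lexicographically by real and imaginary part, and suppose that
$\grl_i,\grl_i'\ge0$ for all $i$. Then every Poisson isomorphism
$X_\grl\simeq X_{\grl'}$ lifts to a symplectic isomorphism
$Y_\grl\simeq Y_{\grl'}$.
\end{lem}

\begin{proof}
We get a birational map $f:Y_\grl\dashrightarrow Y_{\grl'}$ preserving the
symplectic forms. Both varieties are crepant resolutions of one affine variety,
so $f$ is an isomorphism in codimension one. Let $A$ be a very ample divisor on
$Y_\grl$, let $A'$ be its transform, and let $\kappa(m)$ be the class of $A'$.
The base locus of $A'$ contains no divisor. By Lemma \ref{lem:lines} we have
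$m_i\ge0$ whenever $\grl'_i=0$.

Let $C\subset Y_{\grl'}$ be a complete curve and $e_i\ge0$ the degree of
$\kappa(\gro_i)$ on $C$. A holomorphic two-form vanishes on $C$, so
$\sum\grl_i'e_i=0$ by (F2). Hence $e_i=0$ whenever $\grl_i'\ne0$, and
$A'\cdot C=\sum m_ie_i\ge0$. Thus $A'$ is nef.

Let $p,q$ be the maps from a common resolution to $Y_\grl,Y_{\grl'}$. The
divisor $p^*A-q^*A'$ is exceptional for both maps. It is $q$-nef and its
opposite is $p$-nef, so it is zero by the negativity lemma
\cite[Lemma 3.39]{KM}. Every curve contracted by $q$ is then contracted by $p$,
which means that $f^{-1}$ is a morphism. By symmetry so is $f$.
\end{proof}

\begin{teo}\label{teo:zero}
Let $\grl,\grl'$ be arbitrary.
\begin{enumerate}
\item In case (Q), if the graph is not of type $D_{2k}$, the Poisson varieties
$M_{0,\grl}(d,v)$ and $M_{0,\grl'}(d,v)$ are isomorphic if and only if
$\grl'\in\pm W\grl$. In type $D_{2k}$ the condition
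$\grl'\in\Aut(\Phi)\grl$ is necessary, and it is sufficient if $d$ is fixed by
the diagram automorphisms.
\item The Poisson varieties $S_\grl$ and $S_{\grl'}$ are isomorphic if and only
if $\grl'=g\grl$ for some $g\in\Aut(\Phi)$ whose class in
$\Aut(\Phi)/W=\mathrm{Out}(\gog)$ fixes the orbit of $e$.
\end{enumerate}
\end{teo}

\begin{proof}
Suppose that $X_\grl\simeq X_{\grl'}$. Replacing $\grl$ and $\grl'$ by
$W$-conjugates, we may apply Lemma \ref{lem:lift}. By Theorem \ref{teo:finite}
and Corollary \ref{cor:gamma} we have $\grl'=g\grl$ with
$g\in\Gamma\subset\Aut(\Phi)$. Outside type $D_{2k}$ we have
$\Aut(\Phi)=\pm W$. This proves the necessity in (1). The sufficiency follows
from the Weyl group isomorphisms, from \eqref{eq:transp} and from the
symmetries of the graph.

In case (S) the element $g$ extends to an automorphism of the subring of $H$
generated by $H^2$. The part of degree $2n$ of this subring is nonzero and
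fixed by the component group of the centralizer of $e$. So it is the
irreducible Springer representation attached to the orbit of $e$ and the
trivial local system \cite{Sp}. This representation is thus isomorphic to its
twist by $g$. The Springer correspondence is injective and compatible with
automorphisms, so $g$ fixes the orbit of $e$. Conversely, an outer class fixing
the orbit is represented by an automorphism of $\gog$ fixing the
$\mathfrak{sl}_2$-triple of $e$, and this automorphism maps $S_\grl$ onto
$S_{g\grl}$.
\end{proof}


\section{Isomorphisms of algebraic varieties}

We return to an arbitrary graph. Let $\goL\subset M_{m_+,0}(d,v)$ be the
Lagrangian quiver variety. For an irreducible component $C$ of $\goL$ put
$$
\vol_C(\grl)=\int_C\kappa(\grl)^n .
$$
By Theorem \ref{teo:finite}, the ratios of these polynomials are invariants of
the algebraic variety $M_{0,\grl}$, up to the action of $\Gamma$. We want to
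know how many of them are independent.

\subsection{Volumes and branching}
Let $\gog$ be the Kac--Moody algebra of the graph. For $0\le j\le r$ let
$\gog_j$ be the subalgebra generated by the Cartan subalgebra and by the
$e_i,f_i$ with $i\le j$. Let $L_j(\eta)$ be its integrable module of highest
weight $\eta$, and write $L=L_r$.

\begin{dfn}
A \emph{chain} for $(d,v)$ is a sequence of weights
$\eta=(\eta^r,\dots,\eta^0)$ with $\eta^r=d$ and $\eta^0=d-v$, such that
$L_{j-1}(\eta^{j-1})$ occurs in $L_j(\eta^j)$ for all $j$. We put
$$
\nu_j(\eta)=\tfrac12\bigl((d,d)-(\eta^j,\eta^j)\bigr).
$$
\end{dfn}

A chain exists whenever $d-v$ is a weight of $L(d)$. The sum of a chain for
$(d,v)$ and a chain for $(d',v')$ is a chain for $(d+d',v+v')$. Indeed
$\bigoplus_\eta L_j(\eta)$, with the Cartan product, is a domain on which
$\gog_j$ acts by derivations \cite{KP}, so the product of two
$\gog_{j-1}$-highest vectors is again such a vector.

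We order monomials lexicographically, with $\grl_r>\dots>\grl_1$.

\begin{lem}\label{lem:leading}
For every chain $\eta$ there is a component $C$ such that the leading monomial
$\grl_1^{k_1}\cdots\grl_r^{k_r}$ of $\vol_C$ satisfies
$k_{j+1}+\dots+k_r=\nu_j(\eta)$ for $0\le j<r$.
\end{lem}

\begin{proof}
The points of $\goL$ are the nilpotent modules $V$ of dimension $v$ over the
preprojective algebra, generated by $\gamma:D\to V$. They are all quotients of
one finite dimensional module $F=\bigoplus F_i$. This gives an injective
morphism $\goL\to\prod\Gr_i$, where $\Gr_i$ is the Grassmannian of
$v_i$-dimensional quotients of $F_i$, and $\det\calV_i$ is the pullback of the
ample generator of $\Gr_i$.

Let $C$ be a component and $C_j$ its image in $\prod_{i>j}\Gr_i$. The
coefficient of $\grl^k$ in $\vol_C$ is a positive multiple of
$\int_C\prod c_1(\calV_i)^{k_i}$. It vanishes unless
$k_{j+1}+\dots+k_r\le\dim C_j$ for all $j$. If all these inequalities are
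equalities it is positive, as one sees by integrating successively along the
maps $C_{j-1}\to C_j$, for which $\det\calV_j$ is relatively ample. So the
partial sums of the leading exponent are the numbers $\dim C_j$.

Let $V^{(j)}$ be the quotient of $V$ by its largest submodule supported on
$\{1,\dots,j\}$. The kernel of $F\to V^{(j)}$ is the largest submodule of $F$
whose component at each $i>j$ lies in the kernel of $F_i\to V_i$. Hence two
points have the same image in $C_j$ exactly when they give the same quotient
$V^{(j)}$ of $F$.

The components of the Lagrangian quiver varieties form the crystal of $L(d)$,
and dividing a general point of $C$ by its socle at $i$ gives a general point
of $\tilde e_i^{\max}C$ \cite[\S10]{Na2}, \cite{Sa}. Repeating this for
$i\le j$, we see that $V^{(j)}$ is a general point of the $\gog_j$-highest
element above $C$. If $\eta^j$ is the weight of that element, then
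$\dim C_j=\frac12((d,d)-(\eta^j,\eta^j))$ by \eqref{eq:dim}. Finally, crystals
are compatible with restriction to the $\gog_j$, so every chain arises in this
way from some $C$.
\end{proof}

\subsection{A generic Torelli theorem}
Put $\rho=\sum\gro_i$ and $\gra=\sum\gra_i$. For a Dynkin graph let $\theta$ be
the highest root.

\begin{teo}\label{teo:abstract}
Suppose that one of the following conditions holds.
\begin{itemize}
\item[(a)] The weight $d-\rho$ is dominant and $(d-\rho)-(v-\gra)$ is a weight
of $L(d-\rho)$. This is the case, for instance, if $d_i\ge v_i\ge1$ for all
$i$.
\item[(b)] The graph is a Dynkin diagram, $d-\theta$ is dominant and $d-v$ is a
weight of $L(d-\theta)$.
\end{itemize}
Then there is a nonempty Zariski open set of parameters $\grl$ with the
following property: the generic $\grl'$ such that $M_{0,\grl'}(d,v)$ and
$M_{0,\grl}(d,v)$ are isomorphic as algebraic varieties lie on finitely many
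lines through the origin.
\end{teo}

\begin{proof}
There is nothing to prove for $r=1$, so let $r\ge2$. Number the vertices so
that each subgraph $\{1,\dots,j\}$ is connected. Put $(d_0,v_0)=(\rho,\gra)$ in
case (a) and $(d_0,v_0)=(\theta,\theta)$ in case (b). We first construct chains
$\eta,\eta_1,\dots,\eta_{r-1}$ for $(d_0,v_0)$ such that
\begin{equation}\label{eq:chains}
\eta_j^k=\eta^k\ \text{ for }k>j,\qquad
\eta_j^j=\eta^j-\beta_j,\qquad(\eta^j,\beta_j)>0,
\end{equation}
where $\beta_j$ is a positive root of $\gog_j$.

In case (b) let $\eta^k$ be the highest root of $\gog_k$ for $k\ge1$, and
$\eta^0=0$. The adjoint representation of $[\gog_{j+1},\gog_{j+1}]$ contains a
trivial $\gog_j$-module, so we can take $\eta_j^k=0$ for $k\le j$.

In case (a) let $\eta^k=\rho-\sum_{i>k}\gra_i$. This weight is positive on the
coroots of $\gog_k$, so $\eta$ is a chain. Choose $i\le j$ adjacent to $j+1$.
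The weight $\eta^j-\gra_i=\eta^{j+1}-\gra_{j+1}-\gra_i$ has multiplicity two in
$L_{j+1}(\eta^{j+1})$, while $\eta^j$ has multiplicity one. So
$L_j(\eta^j-\gra_i)$ occurs in $L_{j+1}(\eta^{j+1})$. Its highest weight is
positive on the simple coroots of $\gog_j$ other than the $i$-th, so it
contains the weight $\rho-\gra$. We can therefore take $\beta_j=\gra_i$ and
complete $\eta_j$ to a chain.

By hypothesis there is a chain $\zeta$ for $(d-d_0,v-v_0)$. Adding it, we get
$r$ chains for $(d,v)$. By \eqref{eq:chains} we have
$\nu_k(\eta_j+\zeta)=\nu_k(\eta+\zeta)$ for $k>j$, and
$$
\nu_j(\eta_j+\zeta)-\nu_j(\eta+\zeta)
=\tfrac12\,(\eta^j+\eta_j^j+2\zeta^j,\beta_j)>0,
$$
because $\eta_j^j$ and $\zeta^j$ are dominant for $\gog_j$. Moreover
$\nu_0=n>0$ for all chains. So the $r$ vectors $(\nu_0,\dots,\nu_{r-1})$ are
linearly independent. By Lemma \ref{lem:leading} there are $r$ polynomials
$\vol_C$ with linearly independent leading exponents. Such polynomials are
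algebraically independent, since distinct monomials in them have distinct
leading terms.

It follows that $\kappa$ is injective and that the map
$\vol:\grl\mapsto\kappa(\grl)^n$ is generically finite. Thus
$\vol^{-1}(\vol\grl)$ is finite for $\grl$ in a nonempty open set. If
$M_{0,\grl'}\simeq M_{0,\grl}$, then by Theorem \ref{teo:finite} some
$t\,g\grl'$, with $t\in\mC^*$ and $g$ in the finite group $\Gamma$, lies in
this finite set.
\end{proof}

Proportional parameters give isomorphic varieties. So under the hypotheses of
the theorem the diffeomorphic varieties $M_{0,\grl}(d,v)$ depend on exactly
$r-1$ moduli. Some hypothesis is needed, as the next section shows.


\section{Slodowy slices of type $A$}

Let $\gog=\mathfrak{sl}_N$, and write a parameter as a list of eigenvalues
$z=(z_1,\dots,z_N)$. The varieties $S_z$ are quiver varieties of type $A$
\cite{Na1,MV}. For the Jordan type $(N)$ they are points. For the type $(1^N)$
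and regular $z$ they are all isomorphic to the quotient of $SL_N$ by a maximal
torus.

\begin{teo}\label{teo:A}
Suppose that the Jordan type of $e$ is not $(N)$, $(1^N)$ or $(2,1^{N-2})$, and
let $z,z'$ be regular. The algebraic varieties $S_z$ and $S_{z'}$ are
isomorphic if and only if the set $\{z_i\}$ is carried to the set $\{z_i'\}$
\begin{enumerate}
\item by a projective transformation of $\mP^1$, if all Jordan blocks of $e$
have the same size;
\item by an affine transformation of $\mC$, otherwise.
\end{enumerate}
\end{teo}

\begin{proof}
\emph{First step: the conditions are sufficient.} The eigenvalues have sum
zero, so an affine transformation between the two sets is a homothety.
Homotheties are realized by the contracting action of $\mC^*$ on $S$.

Suppose that $e$ has $k$ blocks of size $l$. Write it as an $l\times l$ matrix
of $k\times k$ blocks, with identity blocks just below the diagonal. Let
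$\gop\subset\mathfrak{gl}_N$ be the block upper triangular subalgebra, and $R$
the unipotent radical of the corresponding group. For any graded complement $E$
of $[\mathrm{Lie}\,R,e]$ in $\gop$, conjugation gives an isomorphism
$R\times(e+E)\simeq e+\gop$, by the usual induction on the grading (compare
\cite{GG}). One choice of $E$ gives the Slodowy slice of $\mathfrak{gl}_N$.
Another is the last block column, which gives the block companion matrices.
Hence, as in \cite{MV}, $S_z$ is the variety of monic $k\times k$ matrix
polynomials of degree $l$ with determinant $\prod(x-z_i)$.

Equivalently, $S_z$ is the quotient by $GL_k$, acting by left multiplication,
of the variety of $k\times k$ matrices of binary forms of degree $l$ whose
determinant is a nonzero multiple of $\prod(x-z_iy)$. Indeed the coefficient of
$x^l$ in such a matrix is invertible. In this description the group $GL_2$ acts
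by substitution, which proves the claim.

\emph{Second step: the volumes.} Let $s_1\ge\dots\ge s_q$ be the partition
conjugate to the Jordan type. The flags refining
$\ker e\subset\ker e^2\subset\cdots$ form a component of the Springer fibre. It
is a product of flag manifolds, and its volume is a nonzero multiple of a
product of Vandermonde determinants. Its translates under $W$ give, up to a
constant, all the Specht polynomials
$$
f_{\mathbf T}(z)=\prod_{p=1}^q\ \prod_{i<j,\ i,j\in T_p}(z_i-z_j),
$$
where $\mathbf T=(T_1,\dots,T_q)$ is a partition of $\{1,\dots,N\}$ with
$|T_p|=s_p$. Suppose that $S_z\simeq S_{z'}$. By Theorem \ref{teo:finite} and
Corollary \ref{cor:gamma}, after permuting the $z_i'$ and possibly changing
their sign, the ratio $f_{\mathbf T}(z')/f_{\mathbf T}(z)$ does not depend on
$\mathbf T$.

\emph{Third step: the cross ratios agree.} By our hypothesis $s_1\ge2$, and
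either $s_2\ge2$ or $s_2=s_3=1$. Fix four distinct indices $a,b,c,d$, and fix
the positions of all the other indices, leaving two free places in $T_1$ and
two in $T_2$ (respectively one in $T_2$ and one in $T_3$). Let $f_{ab}$ be the
polynomial obtained by putting $a,b$ in $T_1$ and $c,d$ in the other free
places. Then
$$
f_{ab}f_{cd}=\pm\bigl((z_a-z_b)(z_c-z_d)\bigr)^\epsilon\,h(z),
$$
where $\epsilon=2$ (respectively $1$) and $h$ is symmetric in $a,b,c,d$.
Compare the three ways of splitting $\{a,b,c,d\}$ into pairs. If $\chi$ is the
cross ratio of $z_a,z_b,z_c,z_d$, we find that $\chi^2$ and $(1-\chi)^2$ take
the same values for $z$ and for $z'$. Hence so does $\chi$. Therefore a
projective transformation carries each $z_i$ to $z'_i$. This proves (1).

\emph{Fourth step.} Let $\sigma x+\tau$ be the denominator of this
transformation and put $u_i=\sigma z_i+\tau$. Up to a constant factor,
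$z_i'-z_j'=(z_i-z_j)/u_iu_j$. So $\prod_p\prod_{i\in T_p}u_i^{s_p-1}$ does not
depend on $\mathbf T$. If the Jordan blocks do not all have the same size, then
$s=s_1-s_q$ satisfies $0<s<N$. Exchanging an element of $T_1$ with one of
$T_q$, we get $u_i^s=u_j^s$ for all $i,j$. Hence the $N$ numbers $u_i$ are not
distinct. So $\sigma=0$, and the transformation is affine.
\end{proof}

\begin{oss}
For the Jordan type $(N-1,1)$ the theorem gives back the classification of the
smooth surfaces $xy=p(z)$ \cite{Da}. For rectangular types it can be compared
with Theorem \ref{teo:zero}. A general projective transformation produces an
isomorphism $S_z\simeq S_{z'}$ with $z'\notin\mC^*Wz$, and in that case no
isomorphism carries one symplectic form to a multiple of the other. For the
type $(2,1^{N-2})$ the volumes determine only the ratios of the numbers
$\prod_{j\neq i}(z_i-z_j)$, and we leave this case open.
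\end{oss}


\end{document}
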